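\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}

\begin{document}

\title{Spectral measures and cycles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the self-affine measure of a Hadamard triple $(R,B,L)$ in $\br^d$. On the line, the extreme cycles of the dual system generate a Fourier basis for $L^2(\mu)$; in higher dimensions they may not. We show that finitely many cycles always suffice, if they are not required to be extreme and the dual system is replaced by an iterate. Thus $\mu$ always has a spectrum satisfying $\Lambda=(R^T)^n\Lambda+L+R^TL+\dots+(R^T)^{n-1}L$ for some $n$, and $L^2(\mu)$ is a finite sum of disjoint irreducible permutative representations of a Cuntz algebra. Examples in the plane show that $n$ cannot be bounded in terms of $R$ and $L$.
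\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A self-affine measure is specified by a finite amount of data: an expansive matrix $R$ and a set $B$ of digits. When it has an orthonormal basis of exponentials, one would like the set of frequencies, the spectrum, to have an equally finite description. The model is the quarter Cantor measure of Jorgensen and Pedersen \cite{JP98}, whose spectrum is the orbit of $0$ under $x\mapsto4x$ and $x\mapsto4x+1$. For a Hadamard triple $(R,B,L)$ the corresponding maps are $x\mapsto R^Tx+l$, $l\in L$, and the natural starting points are their periodic points, or cycles.

Such a description has an operator-theoretic meaning. If a spectrum is the disjoint union of its images under $N$ affine maps, then these maps, acting on the basis vectors, define isometries with
\begin{equation}\label{eqcuntz}
S_i^*S_j=\delta_{ij}I,\qquad\sum_{i=1}^NS_iS_i^*=I.
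\end{equation}
This is a representation of the Cuntz algebra $\mathcal O_N$ \cite{Cun77}, permutative in the sense of \cite{BJ99}.

Dutkay and Jorgensen \cite[Theorem 3.4]{DJ12} proved that each \emph{extreme} cycle generates an orthonormal family of exponentials, and that the spans of these families carry disjoint irreducible permutative representations. For $d=1$ the spans add up to $L^2(\mu)$; see \cite[Corollary 3.7]{DJ12} and \cite{LW02,DJ06}. For $d\geq2$ they need not \cite[Example 4.7]{DJ12}. The remainder is a sum of subspaces attached to infinite minimal invariant sets \cite[Theorem 4.6]{DJ12}, for which no basis of exponentials is given in general.

Later work has gone in three directions. Christoffersen, Dutkay, Picioroaga and Weber \cite{CDPW22} proved that the remaining subspaces are also irreducible and disjoint. Dutkay and Lai \cite{DL17} showed that the extreme cycles generate a spectrum when there are no other minimal sets; see \cite{DJ07,DJ09} for earlier constructions under reducibility hypotheses, and \cite{AFJ26} for recent results on self-replicating spectra on the line. Finally, Dutkay, Haussermann and Lai \cite{DHL19} proved that a spectrum exists for every Hadamard triple. Their construction replaces the digits by congruent ones along a sequence of scales, and adds lattice factors, so it does not give a spectrum generated by the maps $x\mapsto R^Tx+l$.

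Our main result, Theorem \ref{thmain}, gives such a spectrum with no hypothesis on the triple. There are an integer $n$ and a finite set $C$ of points of period $n$ for these maps such that
\[
\Lambda=\bigcup_{k\geq1}\left(L+R^TL+\dots+(R^T)^{kn-1}L+(R^T)^{kn}C\right)
\]
is a spectrum. One point of $C$ can be prescribed, as long as its word contains a certain fixed block. The points of $C$ split all of $L^2(\mu)$ into disjoint irreducible permutative representations of $\mathcal O_{N^n}$. This carries the complete decomposition of \cite{DJ12} from $d=1$ to every dimension. It also contains the theorem of \cite{DHL19}, which is not used in the proof. The passage to an iterate is necessary: already for $d=2$, with $R$ and $L$ fixed, the least possible $n$ can be arbitrarily large (Corollary \ref{corn}).

The method is to study all cycles at once. Moving a cycle to the origin subtracts one of its digits from $L$ at each step, so we introduce a random walk with digits $L-L$. (For two digits the subtraction is a change of sign, and spectra with varying signs have been used on the line \cite{Dai16,FHW18}.) An invariant set for this walk must be compatible with every digit that could be subtracted. This forces a fibered structure of the kind that had to be assumed in \cite{DJ07}. The use of minimal invariant sets goes back to \cite{CR90,CCR96}.

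In the rest of section 1 we attach a set of frequencies and a representation to every word. In section 2 we analyze the walk on quotients of $\br^d$. In section 3 we prove the main theorem, by induction along a chain of invariant subspaces. Section 4 contains the examples.

\begin{definition}
Throughout, $(R,B,L)$ is a \emph{Hadamard triple}: $R$ is a $d\times d$ integer matrix with all eigenvalues of modulus greater than $1$, the sets $B,L\subset\bz^d$ contain $0$ and have $N\geq2$ elements each, and the matrix
\[
\frac1{\sqrt N}\left(e^{2\pi iR^{-1}b\cdot l}\right)_{b\in B,\,l\in L}
\]
is unitary. We write $A=R^T$. Since the rows and the columns are distinct, the elements of $B$ are incongruent modulo $R\bz^d$, and those of $L$ modulo $A\bz^d$.

Let $\mu$ be the distribution of $\sum_{k\geq1}R^{-k}b_k$, where the $b_k$ are independent and uniform in $B$. Put $e_t(x)=e^{2\pi it\cdot x}$ and
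\[
\chi_B(t)=\frac1N\sum_{b\in B}e^{2\pi ib\cdot t},\quad\mbox{so that}\quad\widehat\mu(t):=\int e_t\,d\mu=\prod_{k\geq1}\chi_B(A^{-k}t).
\]
For $X\subset\br^d$, let $\K(X)$ be the closed span of $\{e_t:t\in X\}$ in $L^2(\mu)$. A set $\Lambda$ is a \emph{spectrum} if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis for $L^2(\mu)$.
\end{definition}

\begin{definition}
For a word $w=w_1\dots w_n\in L^n$ let
\[
[w]=w_1+Aw_2+\dots+A^{n-1}w_n,\qquad L_n=\{[w]:w\in L^n\},
\]
and let $w^k$ be $w$ repeated $k$ times. Let $c_w=(I-A^n)^{-1}[w]$ be the fixed point of $x\mapsto A^nx+[w]$. Define
\begin{equation}\label{eqLam}
\Lambda(w)=\bigcup_{k\geq1}\left(A^{kn}c_w+L_{kn}\right)=c_w+\bigcup_{k\geq1}\left(L_{kn}-[w^k]\right),
\end{equation}
and $\cH(w)=\K(\Lambda(w))$. The unions are increasing, so $\Lambda(w^k)=\Lambda(w)$ and $\Lambda(w)=A^n\Lambda(w)+L_n$.

We say that a statement holds \emph{for all rich words} if there is a word $u$ such that it holds for every word containing $u$ as a block of consecutive letters. By concatenating the blocks, finitely many such statements hold simultaneously for all rich words.
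\end{definition}

In the language of \cite{DJ12}, $-c_w$ is a point of an $L$-cycle, and the cycle is extreme if $|\chi_B(A^jc_w)|=1$ for all $j\geq0$. The set attached there to an extreme cycle is the union of the sets $\Lambda(w)$ over the cyclic permutations $w$ of its word.

The next lemma gives the no-overlap property, which was established in \cite{DHL19}. We include a short proof.

\begin{lemma}\label{lemdigit}
Let $R'$ be an expansive linear map that sends a lattice $\Gamma$ into itself, and let $B'\subset\Gamma$ be a set of vectors that are incongruent modulo $R'\Gamma$. For $\beta\in(B')^\bn$ let $\pi(\beta)=\sum_{k\geq1}(R')^{-k}\beta_k$. Then, for any shift-invariant probability measure, $\beta_1$ is almost everywhere equal to a Borel function of $\pi(\beta)$.
\end{lemma}

\begin{proof}
Let $X$ be the compact range of $\pi$, and let $m_n(x)$ be the number of prefixes of length $n$ of sequences in $\pi^{-1}(x)$. This is a finite sum of indicator functions of compact sets. Distinct prefixes give distinct points $(R')^nx-\sum_{k\leq n}(R')^{n-k}\beta_k$ of $X\cap((R')^nx+\Gamma)$, so $m_n$ is bounded uniformly in $n$. Hence $m(x)=\#\pi^{-1}(x)=\lim_nm_n(x)$ is a bounded Borel function.

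Of the $m(\pi(\beta))$ expansions of $\pi(\beta)$, exactly $m(\pi(\beta_2\beta_3\dots))$ begin with $\beta_1$. These two functions of $\beta$ have the same integral, so they agree almost everywhere. Thus, almost everywhere, $\beta_1$ is the only $b\in B'$ with $\pi(\beta)\in(R')^{-1}(X+b)$.
\end{proof}

So $\mu$-almost every $x$ has a unique first digit $b(x)\in B$. Put $\R x=Rx-b(x)$ and $S_\gamma f=e_\gamma\cdot(f\circ\R)$ for $\gamma\in\bz^d$. By \cite[Proposition 1.4]{DJ12}, the operators $(S_l)_{l\in L}$ satisfy \eqref{eqcuntz} on $L^2(\mu)$. Direct computation, as in \cite[Lemma 1.8]{DJ12}, gives
\begin{equation}\label{eqS}
\begin{aligned}
(S_\gamma e_t)(x)&=e^{-2\pi it\cdot b(x)}e_{At+\gamma}(x),\\
S_\gamma^*e_t&=\chi_B(A^{-1}(t-\gamma))\,e_{A^{-1}(t-\gamma)}.
\end{aligned}
\end{equation}

\begin{definition}
A \emph{path} of length $n$ is a pair $(w,a)$ of words in $L^n$. We call $w$ its \emph{input} and $a$ its \emph{output}. A path of length one is a \emph{transition}. Put
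\[
g_{w,a}(t)=A^{-n}(t+[w]-[a]),\qquad T_{w,a}=S_{a_1-w_1}\cdots S_{a_n-w_n}.
\]
Then $g_{ww',aa'}=g_{w',a'}\circ g_{w,a}$. Started at $t$, the path \emph{visits} the points $g_{w_1\dots w_j,a_1\dots a_j}(t)$, $1\leq j\leq n$, and \emph{ends} at $g_{w,a}(t)$. Let $\chi_{w,a}(t)$ be the product of the values of $\chi_B$ at the $n$ points visited.
\end{definition}

\begin{proposition}\label{prT}
Let $w\in L^n$.
\begin{enumerate}
\item The operators $(T_{w,a})_{a\in L^n}$ form a representation of $\mathcal O_{N^n}$, and
\begin{equation}\label{eqT}
T_{w,a}^*e_t=\chi_{w,a}(t)\,e_{g_{w,a}(t)},\qquad\sum_{a\in L^n}|\chi_{w,a}(t)|^2=1.
\end{equation}
\item The operators $S_a^wf=e_{c_w}T_{w,a}(e_{-c_w}f)$, $a\in L^n$, form a representation of $\mathcal O_{N^n}$, and $S_a^we_\lambda=e_{A^n\lambda+[a]}$ for $\lambda\in\Lambda(w)$.
\item The exponentials $e_\lambda$, $\lambda\in\Lambda(w)$, are orthonormal.
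\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $m\in L$, the operators $S_{l-m}=e_{-m}S_l$, $l\in L$, satisfy \eqref{eqcuntz}. Products of such families again satisfy the Cuntz relations, and \eqref{eqT} follows from \eqref{eqS}. For $\gamma\in\bz^d$, \eqref{eqS} gives $T_{w,a}e_\gamma=e_{A^n\gamma+[a]-[w]}$, which implies (ii). The functions $e_{[a]-[w^k]}=T_{w^k,a}1$, $a\in L^{kn}$, are orthonormal, which implies (iii).
\end{proof}

Explicitly, $S_a^w$ is $S_{a_1}\cdots S_{a_n}$ followed by multiplication by the step function $e^{2\pi ic_w\cdot(R^nx-\R^nx)}$. For an extreme cycle this function is $1$, and we recover the operators of \cite{DJ12}.

\section{Invariant sets associated to differences of digits}

Formula \eqref{eqT} describes a random walk in which the input is chosen freely and the output is random. We need this walk modulo a subspace. We will see that its minimal sets lie densely, in the analytic sense, in finite unions of parallel affine subspaces, and that such unions are very rigid.

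In this section $W$ is a subspace of $\br^d$ that is \emph{rational} (spanned by rational vectors) and satisfies $AW=W$. Let $\br_W=\br^d/W$, and let $\bz_W$ be the image of $\bz^d$, a lattice in $\br_W$. The maps $A$ and $g_{w,a}$ act on $\br_W$. A point $y\in\br_W$ is a subset of $\br^d$, so $\K(y)$ is defined; for $Y\subset\br_W$ we write $\K(Y)=\K(\bigcup_{y\in Y}y)$. We fix a norm on $\br^d$ with $\kappa:=\|A^{-1}\|<1$, and use the quotient norms. We also fix
\[
\rho>\frac{\kappa}{1-\kappa}\max_{m,l\in L}\|m-l\|.
\]
Every $g_{w,a}$ maps the closed ball of radius $\rho$ about $0$ into itself, and all sufficiently long paths from a given point end in this ball.

\begin{definition}
Partition $B$ into congruence classes modulo $W^\perp$. Let $N_W$ be the number of classes, and let $\mathcal C_W\subset\bc^B$ be the space of functions constant on each class. Put $\xi(t)=(e^{2\pi ib\cdot t})_{b\in B}$ and
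\[
\omega_W(t+W)=\frac1N\sum_{\beta}\frac1{\#\beta}\Big|\sum_{b\in\beta}e^{2\pi ib\cdot t}\Big|^2,
\]
where $\beta$ runs over the classes. This is a $\bz_W$-periodic trigonometric polynomial on $\br_W$. For classes of equal size it appears in \cite{DJ07,DJ09}.
\end{definition}

\begin{lemma}\label{lemomega}
We have $0\leq\omega_W\leq1$, and for $y\in\br_W$:
\begin{enumerate}
\item $\omega_W(y)=0$ if and only if $\chi_B$ vanishes identically on $y$.
\item $\omega_W(y)=1$ if and only if $\xi(t)\in\mathcal C_W$ for $t\in y$. In that case $y$ is a period of $\omega_W$.
\item $\sum_{l\in L}\omega_W(A^{-1}(y-l))=N_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\bc^B$ the inner product of the uniform probability on $B$, so that $\ip{\xi(t)}{\xi(s)}=\chi_B(t-s)$. Then $\omega_W(t+W)=\|P\xi(t)\|^2$, where $P$ is the projection onto $\mathcal C_W$. This gives the bounds and the equivalence in (ii); the periodicity can be read off the definition. By linear independence of characters, the vectors $\xi(v)$, $v\in W$, span $\mathcal C_W$. This gives (i). By the Hadamard property the vectors $\xi(A^{-1}(t-l))$, $l\in L$, form an orthonormal basis, so the sum in (iii) is the trace of $P$.
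\end{proof}

\begin{definition}
The \emph{weight} $\omega_{w,a}(y)$ of a path started at $y\in\br_W$ is the product of the values of $\omega_W$ at the points visited. The path is \emph{possible} from $y$ if its weight is not zero. A set $Y\subset\br_W$ is \emph{invariant} if all possible paths from points of $Y$ end in $Y$. It is \emph{$w$-invariant} if this holds for the paths with input $w$. A \emph{minimal set} is a minimal non-empty compact invariant set.
\end{definition}

The closure of an invariant set is invariant, distinct minimal sets are disjoint, and every non-empty compact invariant set contains a minimal set. By Lemma \ref{lemomega}(iii),
\begin{equation}\label{eqsum}
\sum_{a\in L^n}\omega_{w,a}(y)=N_W^n,\qquad(y\in\br_W,\ w\in L^n).
\end{equation}
In particular, from any point there is a possible path with any prescribed input. A product of non-zero analytic functions on an affine space is non-zero, so Lemma \ref{lemomega}(i) gives
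\begin{equation}\label{eqposs}
(w,a)\mbox{ is possible from }y\iff\chi_{w,a}(t)\neq0\mbox{ for some }t\in y.
\end{equation}

The next lemma, and part (i) of the one after it, adapt arguments from \cite{CCR96} and \cite[Section 4]{DJ12}.

\begin{lemma}\label{lemorth}
Let $y,y'\in\br_W$. If, for some word $w$, no path with input $w$ is possible from both $y$ and $y'$, then $\K(y)\perp\K(y')$.
\end{lemma}

\begin{proof}
For $t\in y$ and $t'\in y'$ we have $\ip{e_t}{e_{t'}}=\sum_a\ip{T_{w,a}^*e_t}{T_{w,a}^*e_{t'}}$. Every term vanishes, by \eqref{eqT} and \eqref{eqposs}.
\end{proof}

\begin{lemma}\label{lemtrap}
\leavevmode
\begin{enumerate}
\item There are only finitely many minimal sets in $\br_W$.
\item Let $\Delta\subset\br_W$ be compact and invariant, and let $\Omega\subset\Delta$ be relatively open. Assume:
\begin{itemize}
\item[(a)] from each point of $\Delta$, some possible path ends in $\Omega$;
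\item[(b)] from each point of $\Omega$, and for each $m\in L$, some possible transition with input $m$ ends in $\Omega$.
\end{itemize}
Then, for all rich words $w$, from every point of $\Delta$ some possible path with input $w$ ends in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $|\omega_W(y)-\omega_W(y')|<1/N$ when $\|y-y'\|\leq\epsilon$. By \eqref{eqsum}, from any point and for any input letter some transition has weight at least $1/N$. Since the maps are contractions, it follows that a set of diameter at most $\epsilon$ can be \emph{moved as a whole} with any input: there is one path with that input which is possible from all points of the set.

(i) If two minimal sets are at distance at most $\epsilon$, moving a closest pair of points as a whole shows that their distance is $0$, so they coincide. Every minimal set meets the invariant ball of radius $\rho$, hence lies in it. So there are finitely many.

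(ii) Say that a word \emph{steers} a set $Q\subset\Delta$ if one path with that input is possible from all points of $Q$ and maps $Q$ into $\Omega$. By (a) and the Lebesgue number lemma, there is $0<\delta\leq\epsilon$ such that every subset of $\Delta$ of diameter at most $\delta$ is steered by some word. Cover $\Delta$ by such subsets $Q_1,\dots,Q_k$. Having chosen words $u_1,\dots,u_{i-1}$, move $Q_i$ as a whole with input $u_1\dots u_{i-1}$, and let $u_i$ steer its image. Put $u=u_1\dots u_k$. By (b), from every point of $\Delta$ some possible path with input $u$ ends in $\Omega$.

If $w=w'uw''$, follow any possible path with input $w'$, then enter $\Omega$ with input $u$, and then use (b) to remain in $\Omega$.
\end{proof}

The following theorem is a version of a result of Cerveau, Conze and Raugi \cite[Th\'eor\`eme 2.8]{CCR96}. We prove it in the form needed here, on a quotient and with the digits $L-L$. We use the condition
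\begin{equation}\label{eqstable}
\mbox{every subspace invariant under a power of $A$ is invariant under $A$,}
\end{equation}
which will be arranged later by passing to an iterate.

\begin{theorem}\label{thstruct}
Assume \eqref{eqstable}, and let $M\subset\br_W$ be a minimal set. There are a rational subspace $W'\supset W$ with $AW'=W'$, and a finite invariant set $F'\subset\br_{W'}$, whose preimage $\widetilde F$ in $\br_W$ has the following properties: $M\subset\widetilde F$, and every entire function that vanishes on $M$ vanishes on $\widetilde F$.
\end{theorem}

\begin{proof}
We use three standard facts about closed complex analytic sets \cite[\S5]{Chi89}. Arbitrary intersections of them are analytic. Each is the locally finite union of its irreducible components. A proper analytic subset of an irreducible set has smaller dimension.

Let $Z$ be the smallest closed analytic subset of the complexification of $\br_W$ that contains $M$. Every component of $Z$ meets the compact set $M$, so there are finitely many, say $Z_1,\dots,Z_s$. If $g$ is the map of a transition, the analytic set $\{\omega_W\circ g=0\}\cup g^{-1}(Z)$ contains $M$, and hence $Z$. So for each $i$, either $\omega_W\circ g$ vanishes on $Z_i$, or $g(Z_i)\subset Z_j$ for some $j$. When $Z_i$ has maximal dimension the inclusion is an equality. Therefore the part of $M$ in the components of maximal dimension is invariant, and so it is all of $M$. Thus all components have the same dimension, and
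\begin{equation}\label{eqcomp}
\mbox{a path possible from a real point of $Z_i$ maps $Z_i$ onto some $Z_j$.}
\end{equation}

Let $H_i\subset\br_W$ be the closure of the group of rational vectors $v$ with $Z_i+v=Z_i$, and let $H_i^0$ be its identity component. Then $H_i^0$ is a linear subspace and $H_i/H_i^0$ is discrete. Since $H_i^0$ is open in $H_i$, rational vectors are dense in it, so it is rational. If a path of length $n$ maps $Z_i$ onto $Z_j$, then $H_j^0=A^{-n}H_i^0$.

Following a long possible path from a point of $M$, we find a component, say $Z_1$, and a path of some length $p\geq1$ whose map $g_*$ sends $Z_1$ onto itself. By \eqref{eqstable}, $H^0:=H_1^0$ is invariant under $A$. The fixed point $x_*$ of the contraction $g_*$ is real and lies in $Z_1$.

Let $G_n$ be the set of maps of paths of length $n$ that send $Z_1$ onto a component, and let $O_n=\{g(x_*):g\in G_n\}$. If $g,g'\in G_n$ both send $Z_1$ onto $Z_j$, then $g'g^{-1}$ is a rational translation preserving $Z_j$. Thus $g'(x_*)-g(x_*)\in H_j$, and also $H_j^0=H^0$. The sets $O_n$ lie in a fixed bounded set, so the number of points of $O_n$ modulo $H^0$ is bounded independently of $n$. Composing with $g_*$ shows that $O_n\subset O_{n+p}$. Hence $O=\bigcup_nO_n$ is finite modulo $H^0$, and $\widetilde F:=O+H^0$ is a finite union of affine subspaces contained in $Z$.

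Take $x\in M\cap Z_1$. For each $k$, the endpoints of the possible paths from $x$ of length at least $k$ form an invariant set, which is dense in $M$ by minimality. By \eqref{eqcomp} they lie within $\kappa^k\|x-x_*\|$ of $O$. Hence $M\subset\widetilde F$. So $Z$ lies in the union of the complexifications of these affine subspaces, and $\widetilde F$ is exactly the set of real points of $Z$. This gives the assertion about entire functions, and by \eqref{eqcomp} the set $\widetilde F$ is invariant.

Let $W'$ be the preimage of $H^0$ in $\br^d$, and let $F'=\widetilde F/H^0$. By \eqref{eqposs}, a path possible from a coset of $W'$ is possible from one of the cosets of $W$ that it contains. So $F'$ is invariant.
\end{proof}

\begin{definition}
A rational subspace $W$ with $AW=W$ is \emph{fibering} if $\br_W$ contains a non-empty finite invariant set. Both $\{0\}$ and $\br^d$ are fibering, since in both cases the origin of $\br_W$ is invariant. We also define
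\begin{align*}
\Per_W&=\{y\in\br_W:A^ny-y\in\bz_W\mbox{ for some }n\geq1\},\\
\Ext_W&=\{y\in\Per_W:\omega_W(A^jy)=1\mbox{ for all }j\geq0\}.
\end{align*}
\end{definition}

The set $\Per_W$ is a group, and $A$ acts bijectively on $\Per_W/\bz_W$. The set $\Ext_W$ contains $0$ and is stable under $A$ and under translation by $\bz_W$. If a path from $y$ ends at $y'$, then $y$ and the points visited are congruent modulo $\bz_W$ to points $A^jy'$ with $j\geq0$. Hence
\begin{equation}\label{eqone}
\mbox{a path that ends in $\Ext_W$ has weight $1$.}
\end{equation}
This applies to any path from $y\in\Ext_W$ that ends at $y'\in\Per_W$, because $y'$ is then congruent to some $A^jy$.

\begin{proposition}\label{prfin}
Let $W$ be fibering, and let $F\subset\br_W$ be a finite minimal set.
\begin{enumerate}
\item $F\subset\Ext_W$.
\item For each $y\in F$, every word is the output of a possible path from $y$.
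\item The set $D_W$ of endpoints of possible paths from $0$ is a finite minimal set, and $0\in D_W\subset\bz_W$.
\item $S_\gamma\K(y)\subset\K(Ay+\gamma)$ for all $y\in\Ext_W$ and $\gamma\in\bz^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By minimality, from each point of $F$ some possible path returns to that point. So $F\subset\Per_W$. Fix $y\in F$ and $m\in L$, and let
\[
J=\{l\in L:g_{m,l}(y)\in\Per_W\}.
\]
The transitions $(m,l)$ with $l\notin J$ are not possible from $y$. The points $g_{m,l}(y)$, $l\in J$, are congruent modulo $\bz_W$, since their images under $A$ are. So $\omega_W$ takes a common value $\theta$ at them, and $\theta\cdot\#J=N_W$ by \eqref{eqsum}. Their congruence also says that
\begin{equation}\label{eqJ}
A^{-1}(l'-l)\in\bz^d+W,\qquad(l,l'\in J).
\end{equation}
Thus \eqref{eqsum}, applied at $0$ with input $l'\in J$, gives $\#J\leq N_W$. We conclude that $\theta=1$ and $\#J=N_W$. Hence $\omega_W=1$ on $F$. Each $A^jy$ is congruent to a point of $F$ on a path from $y$ back to $y$, so $y\in\Ext_W$.

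(ii) Fix $n$, and choose $y'\in\Per_W$ with $\gamma:=y-A^ny'\in\bz_W$. For $w,a\in L^n$, the point $g_{w,a}(y)=y'+A^{-n}(\gamma+[w]-[a])$ lies in $\Per_W$ if and only if
\[
[a]\equiv[w]+\gamma\pmod{A^n\bz_W}.
\]
These paths have weight $1$ by (i) and \eqref{eqone}. The others are not possible, since they leave $F$. By \eqref{eqsum}, for every $w$ the congruence has exactly $N_W^n$ solutions $a$. Let $\overline L_n$ be the image of $L_n$ in the finite group $\bz_W/A^n\bz_W$. We have shown that $\overline L_n+\gamma\subset\overline L_n$, and therefore
\begin{equation}\label{eqshift}
\overline L_n+\gamma=\overline L_n.
\end{equation}
So for every $a$ the congruence has a solution $w$, which is (ii).

(iii) By \eqref{eqshift} and the count above, \emph{every} element of $\overline L_n$ is represented by exactly $N_W^n$ words. The paths $(w,a)$ with $[a]\equiv[w]$ modulo $A^n\bz_W$ lead from $0$ into $\bz_W$ and have weight $1$. By \eqref{eqsum} they are all the possible paths of length $n$ from $0$. So $D_W$ is a bounded subset of $\bz_W$ containing $0$. It is finite and invariant, and exactly $NN_W$ transitions are possible from each of its points. Consider the Markov chain on $D_W$ that picks one of them uniformly at random.

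On the $N_W^n$ words representing one element of $\overline L_n$, the map $a\mapsto[a]+W$ takes at most $\#D_W$ values, because their differences lie in $A^nD_W$. By the Cauchy--Schwarz inequality, at least $N_W^{2n}/\#D_W$ ordered pairs of these words have the same value, and each such pair is a path from $0$ to $0$. Since $\#\overline L_n=(N/N_W)^n$, the chain started at $0$ is at $0$ at time $n$ with probability at least
\[
\frac1{(NN_W)^n}\left(\frac N{N_W}\right)^n\frac{N_W^{2n}}{\#D_W}=\frac1{\#D_W}.
\]
Thus $0$ is recurrent, so it can be reached from every point of $D_W$. Hence $D_W$ is minimal.

(iv) We first show that the $N_W$ images of the digits $B$ in $\br^d/W^\perp$ are incongruent modulo the image of $R\bz^d$. Take $J$ as in (i) and fix $l'\in J$. The $N_W$ vectors $\xi(A^{-1}(l'-l))$, $l\in J$, are orthonormal, and lie in $\mathcal C_W$ by \eqref{eqJ}. So they span $\mathcal C_W$. Suppose $b-b'=Rk+z$ with $b,b'\in B$, $k\in\bz^d$ and $z\in W^\perp$. Then $z\in\bz^d$, and by \eqref{eqJ}
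\[
A^{-1}(l'-l)\cdot(b-b')=(l'-l)\cdot k+A^{-1}(l'-l)\cdot z\in\bz.
\]
So every function in $\mathcal C_W$ takes the same value at $b$ and $b'$, which means that $b-b'\in W^\perp$.

The subspace $W^\perp$ is rational and invariant under $R$. Lemma \ref{lemdigit}, applied in $\br^d/W^\perp$, now shows that $b(x)+W^\perp$ is $\mu$-almost everywhere a Borel function of $x+W^\perp$. By the Stone--Weierstrass theorem, $\K(W)$ contains all bounded Borel functions of $x+W^\perp$. If $t\in y\in\Ext_W$, then $\xi(t)\in\mathcal C_W$, so $e^{-2\pi it\cdot b(x)}$ is such a function. By \eqref{eqS}, $S_\gamma e_t\in e_{At+\gamma}\K(W)=\K(Ay+\gamma)$.
\end{proof}

\section{Representations associated to arbitrary cycles}

We can now construct the spectrum. For a fibering subspace $V$, the space $\K(\Lambda(w)+V)$ lies between $\cH(w)$, which is the case $V=\{0\}$, and $L^2(\mu)$, which is the case $V=\br^d$. We will split it into finitely many spaces of the same kind with a smaller subspace, and repeat.

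\begin{theorem}\label{thmain}
Let $(R,B,L)$ be any Hadamard triple in $\br^d$. There is a word $u$ with the following property. For every word $w$ containing $u$, there are an integer $n$ and words $w^{(1)},\dots,w^{(r)}\in L^n$, with $w^{(1)}$ a power of $w$, such that:
\begin{enumerate}
\item The sets $\Lambda(w^{(i)})$ are disjoint, and their union $\Lambda$ is a spectrum for $\mu$. Thus
\[
L^2(\mu)=\cH(w^{(1)})\oplus\dots\oplus\cH(w^{(r)}).
\]
The number $r$ is bounded in terms of the triple alone.
\item The spectrum $\Lambda$ lies in the lattice $(A^n-I)^{-1}\bz^d$, and it is the disjoint union of the sets $A^n\Lambda+[a]$, $a\in L^n$. In particular
\begin{equation}\label{eqself}
\Lambda=A^n\Lambda+L_n.
\end{equation}
\item The operators $U_ae_\lambda=e_{A^n\lambda+[a]}$, where $a\in L^n$ and $\lambda\in\Lambda$, form a representation of $\mathcal O_{N^n}$ on $L^2(\mu)$. Each $\cH(w^{(i)})$ reduces it, and $U_a=S_a^{w^{(i)}}$ on this subspace. The $r$ restrictions are irreducible and mutually disjoint, so the commutant is $\bc^r$.
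\end{enumerate}
\end{theorem}

The proof requires two lemmas and a proposition. For a fibering subspace $W$, let $Y_W(w)\subset\bz_W$ be the image of $\Lambda(w)-c_w$. By \eqref{eqLam},
\begin{equation}\label{eqY}
Y_W(w)=\{z\in\br_W:g_{w^k,a}(z)=0\mbox{ for some $k\geq1$ and some }a\}.
\end{equation}

\begin{lemma}\label{lemY}
Let $W$ be fibering. The following hold for all rich words $w$:
\begin{enumerate}
\item $D_W\subset Y_W(w)$.
\item If $z\in Y_W(w)$ and $k$ is large enough, all possible paths from $z$ with input $w^k$ end in $D_W$.
\item $Y_W(w)$ is $w$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lemtrap}(ii) with $\Delta=D_W$ and $\Omega=\{0\}$. Condition (a) holds because $D_W$ is finite and minimal, and (b) holds with the transition $(m,m)$.

(ii) For all large $k$ we can write $z=[a]-[w^k]+W$, with $a$ of the same length as $w^k$. The points visited by a path $(w^k,a')$ from $z$ are congruent modulo $\bz_W$ to those visited by $(a,a')$ from $0$, and the two endpoints are equal. So if the first path is possible, then so is the second, and the endpoint lies in $D_W$.

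(iii) Suppose a possible path with input $w$ leads from $z\in Y_W(w)$ to $z'$. Extend it to a possible path with input $w^k$, with $k$ large. By (ii) and (i) the extension ends in $Y_W(w)$. Then \eqref{eqY} shows that $z'\in Y_W(w)$.
\end{proof}

\begin{lemma}\label{lemout}
Let $F\subset\br_W$ be a finite union of finite minimal sets, and let $u$ be a word. For all rich words $w$, from every point of $F$ there is a possible path with input $w$ whose output contains $u$.
\end{lemma}

\begin{proof}
Let $F=\{y_1,\dots,y_k\}$. Having chosen words $u_1,\dots,u_{i-1}$, follow a possible path from $y_i$ with input $u_1\dots u_{i-1}$. By Proposition \ref{prfin}(ii) it can be continued by a possible path with output $u$; let $u_i$ be the input of this continuation. Since $F$ is invariant and every input can be followed from every point, all words containing $u_1\dots u_k$ have the required property.
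\end{proof}

\begin{proposition}\label{prstep}
Assume \eqref{eqstable}. Let $W\subsetneq V$ be fibering subspaces with no fibering subspace strictly between them, and let $u$ be a word. For all rich words $w$ there are words $\phi_1,\dots,\phi_s$, each containing $u$, such that $\phi_1$ is a power of $w$ and
\[
\K(\Lambda(w)+V)=\bigoplus_{i=1}^s\K(\Lambda(\phi_i)+W).
\]
\end{proposition}

\begin{proof}
Let
\[
\Delta=\{y\in\br_W:\|y\|\leq\rho,\ y+V\in D_V\}.
\]
By \eqref{eqposs}, a path possible from $y$ is possible from $y+V\in\br_V$. So $\Delta$ is compact and invariant. It contains $0$, and hence $D_W$.

\emph{Step 1: the minimal sets in $\Delta$ are finite.} Let $M\subset\Delta$ be a minimal set other than $D_W$, and take $W'$, $F'$ and $\widetilde F$ from Theorem \ref{thstruct}. The set $\{y:y+V\in D_V\}$ is a finite union of translates of $V/W$. It is the real zero set of a polynomial and contains $M$, so it contains $\widetilde F$. Thus $W\subset W'\subset V$. Since $W'$ is fibering, it equals $W$ or $V$.

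Suppose $W'=V$. Then $F'$ is a non-empty invariant subset of $D_V$, so $F'=D_V$ and $0\in\widetilde F$. On the other hand, $M$ and $D_W$ are invariant sets at positive distance. Since the maps are contractions, a sufficiently long path cannot be possible both from a point of $M$ and from $0$. By Lemma \ref{lemorth}, $\widehat\mu$ vanishes on every coset belonging to $M$. Identifying $\br_W$ with $W^\perp$, we obtain an entire function $\widehat\mu|_{W^\perp}$ that vanishes on $M$ but not at $0\in\widetilde F$. This contradicts Theorem \ref{thstruct}. So $W'=W$, and $M\subset F'$ is finite.

Let $F$ be the union of the minimal sets in $\Delta$. By Lemma \ref{lemtrap}(i) and Proposition \ref{prfin}, $F$ is finite and $0\in F\subset\Ext_W$.

\emph{Step 2: the choice of the words.} Choose $\eta>0$ so small that every transition possible from a point $y\in F$ is possible from all points within distance $\eta$ of $y$. Let $\Omega$ be the set of points of $\Delta$ at distance less than $\eta$ from $F$. A point of $\Omega$ can follow every possible path of a nearby point of $F$, and the distance between the two contracts at each step. In particular, condition (b) of Lemma \ref{lemtrap} holds. Condition (a) holds because the closure of the set of points reachable from a point of $\Delta$ contains a minimal set.

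Lengthen $u$ so that the conclusions of Lemma \ref{lemY} for $W$ hold for all words containing $u$. Take $w$ rich enough that it contains $u$ and satisfies the conclusions of Lemma \ref{lemtrap}(ii) for $(\Delta,\Omega)$, of Lemma \ref{lemY} for $V$, and of Lemma \ref{lemout} for $(F,u)$.

For each $y\in F$ choose a word $\phi_y$ containing $u$ such that $(w,\phi_y)$ is possible from $y$. Take $\phi_0=w$. Then $f(y)=g_{w,\phi_y}(y)$ maps the finite set $F$ into itself, so some iterate $f^p$ is idempotent. Replace $w$ by $w^p$, and $\phi_y$ by $\phi_y\phi_{f(y)}\dots\phi_{f^{p-1}(y)}$. This preserves $\Lambda(w)$ and all the properties above. So we may assume that every point of $F_0:=f(F)$ is fixed by $f$. Note that $0\in F_0$.

Let $y\in F_0$. The equation $f(y)=y$ says that $y=c_{\phi_y}-c_w+W$. The points visited by $(w,a)$ from $y+z$ are the sums of those visited by $(w,\phi_y)$ from $y$ and by $(\phi_y,a)$ from $z$. The former lie in $F$, so they are periods of $\omega_W$. Hence
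\[
g_{w,a}(y+z)=y+g_{\phi_y,a}(z),\qquad\omega_{w,a}(y+z)=\omega_{\phi_y,a}(z).
\]
Put $Y_y=y+Y_W(\phi_y)$. This is the image of $\Lambda(\phi_y)-c_w$ in $\br_W$, and it lies in $\Ext_W$. By the two identities, \eqref{eqY} and Lemma \ref{lemY}(iii), the set $Y_y$ is $w$-invariant and
\begin{equation}\label{eqYy}
Y_y=\{z\in\br_W:g_{w^k,a}(z)=y\mbox{ for some $k\geq1$ and some }a\}.
\end{equation}
Let $Y=\bigcup_{y\in F_0}Y_y$.

\emph{Step 3: orthogonality.} Suppose $z\in Y_y\cap Y_{y'}$. The path from $z$ to $y$ given by \eqref{eqYy} is possible, by \eqref{eqone}. So $y\in Y_{y'}$, and then $Y_y\subset Y_{y'}$. By symmetry, any two of the sets $Y_y$ are equal or disjoint.

Let $z\neq z'$ be points of $Y$. A path with input $w^k$ that is possible from both leads to two distinct points of $Y$, at distance at most $\kappa^k\|z-z'\|$. This cannot happen for large $k$, because $Y\subset F+\bz_W$ is uniformly discrete. By Lemma \ref{lemorth}, $\K(z)\perp\K(z')$. Thus $\K(Y)$ is the orthogonal sum of the spaces $\K(Y_y)$, taken over the distinct sets $Y_y$.

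\emph{Step 4: completeness.} Let $X=\Lambda(w)-c_w+V$, the union of the cosets in $Y_V(w)$. We show that $\K(X)=\K(Y)$. For $y\in F_0$ we have $y+V\in D_V\subset Y_V(w)$. By \eqref{eqYy} and \eqref{eqY}, $z+V\in Y_V(w)$ for all $z\in Y$. So $\K(Y)\subset\K(X)$.

The space $\K(Y)$ is invariant under each $T_{w,a}^*$, by \eqref{eqT}, \eqref{eqposs} and the $w$-invariance of $Y$. For $z\in Y$, repeated use of Proposition \ref{prfin}(iv) gives $T_{w,a}\K(z)\subset\K(g_{w,a}^{-1}(z))$, and $g_{w,a}^{-1}(z)\in Y$ by \eqref{eqYy}. So the projection $P$ onto $\K(Y)^\perp$ commutes with the operators $T_{w,a}$ and their adjoints. The continuous function $h(t)=\|Pe_t\|^2$ therefore satisfies
\begin{equation}\label{eqharm}
h(t)=\sum_a\|PT_{w,a}^*e_t\|^2=\sum_a|\chi_{w,a}(t)|^2\,h(g_{w,a}(t)).
\end{equation}
Multiplication by $e_v$, $v\in W$, is unitary and maps $\K(Y)$ onto itself. So $h$ is also a function on $\br_W$.

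Let $\Delta_0$ be the compact set where $h|_\Delta$ attains its maximum. Let $x\in\Delta_0$ and let $(w,a)$ be possible from $x$. Choose $t\in x$ with $\chi_{w,a}(t)\neq0$. Then \eqref{eqharm} expresses the maximum as an average of values of $h$ on $\Delta$, in which $h(g_{w,a}(x))$ has a positive coefficient. So $g_{w,a}(x)\in\Delta_0$, and $\Delta_0$ is $w$-invariant.

By the choice of $w$, it follows that $\Delta_0$ meets $\Omega$. From a point of $\Omega$ there are possible paths with input $w^k$ whose endpoints approach $F$ as $k\to\infty$. Hence $\Delta_0$ contains a point $y\in F$, and then also $f(y)$. But $f(y)\in F_0\subset Y$, so $h(f(y))=0$. Thus $h=0$ on $\Delta$.

Finally let $t\in X$. Iterating \eqref{eqharm} gives the same formula with $w^k$ in place of $w$. For large $k$, all the points $g_{w^k,a}(t)+W$ that occur with non-zero coefficient lie in $\Delta$, by Lemma \ref{lemY}(ii) for $V$ and the choice of $\rho$. So $h(t)=0$, that is, $e_t\in\K(Y)$.

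We have proved that $\K(X)$ is the orthogonal sum of the distinct spaces $\K(Y_y)$, one of which is $\K(Y_0)$. Multiplying by $e_{c_w}$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
We first arrange \eqref{eqstable}. Let $p$ be a common multiple of the orders of those roots of unity that are quotients of eigenvalues of $A$. For each $k\geq1$, the function $z\mapsto z^k$ is injective on the set of eigenvalues of $A^p$ and has non-zero derivative there. By the holomorphic functional calculus, $A^p$ is a polynomial in $A^{pk}$. So $A^p$ satisfies \eqref{eqstable}.

The iterate $(R^p,\,B+RB+\dots+R^{p-1}B,\,L_p)$ is a Hadamard triple with the same measure $\mu$. Its words are the words over $L$ of length divisible by $p$, and they define the same sets $\Lambda(w)$. Suppose the theorem holds for the iterate, with the word $u$. If $w$ contains $(u0)^p$, then $w$ contains copies of $u$ starting at positions in every residue class modulo $p$. So $w^p$, read as a word over $L_p$, contains $u$. The theorem then holds for $(R,B,L)$ with the word $(u0)^p$. We may therefore assume \eqref{eqstable}.

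We prove the following by induction on the dimension of a fibering subspace $V$: for all rich words $w$, the space $\K(\Lambda(w)+V)$ is a finite orthogonal sum of spaces $\cH(w^{(i)})$, with $w^{(1)}$ a power of $w$. For $V=\{0\}$ there is nothing to prove. Otherwise let $W$ be a fibering proper subspace of $V$ of largest dimension. By induction there is a word $u$ such that the assertion for $W$ holds for all words containing $u$. Apply Proposition \ref{prstep} with this $u$, and then the assertion for $W$ to each $\phi_i$. This proves the assertion for $V$.

Take $V=\br^d$, so that $\K(\Lambda(w)+V)=L^2(\mu)$. Replacing the words $w^{(i)}$ by powers, we may assume that they have the same length $n$. With Proposition \ref{prT}(iii), this shows that the sets $\Lambda(w^{(i)})$ are disjoint and that their union is a spectrum. The points $c_{w^{(i)}}$ lie in the ball of radius $\rho$. Their differences are zeros of $\widehat\mu$, which has no zeros near $0$. This bounds $r$, and proves (i).

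The inclusion in (ii) and the equation \eqref{eqself} follow from \eqref{eqLam}. For fixed $i$, the sets $A^n\Lambda(w^{(i)})+[a]$ cover $\Lambda(w^{(i)})$. They are disjoint, by Proposition \ref{prT}(ii). This proves (ii), and the first two assertions of (iii).

The map $\lambda\mapsto A^n\lambda+[w^{(i)}]$ fixes $c_{w^{(i)}}$, and all its other forward orbits are infinite. The coefficients of a vector fixed by $U_{w^{(i)}}$ are constant along these orbits, so the vector is a multiple of $e_{c_{w^{(i)}}}$. An operator commuting with all the $U_a$ therefore has $e_{c_{w^{(i)}}}$ as an eigenvector. The images of this vector under products of the $U_a$ span $\cH(w^{(i)})$, so the operator is scalar on $\cH(w^{(i)})$. Thus the commutant is spanned by the $r$ projections onto these subspaces, which completes the proof of (iii).
\end{proof}

In an important case a single cycle is enough.

\begin{corollary}
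Suppose that $N<|\det R|$, and that no power of $A$ has a rational invariant subspace other than $\{0\}$ and $\br^d$. Then $\Lambda(w)$ is a spectrum for all rich words $w$. So is its translate $\Lambda(w)-c_w\subset\bz^d$.
\end{corollary}

\begin{proof}
The hypotheses pass to iterates, so as above we may assume \eqref{eqstable}. Apply Proposition \ref{prstep} with $W=\{0\}$ and $V=\br^d$. It is enough to show that the set $F$ in its proof is $\{0\}$. Let $\Gamma$ be the group of all $\gamma\in\bz^d$ such that $\overline L_n+\gamma=\overline L_n$ for every $n$. Since $L_{n+1}=L+AL_n$, we have $A\Gamma\subset\Gamma$.

Suppose $0\neq y\in F$. The point $y$ is rational; let $q$ be its order modulo $\bz^d$. In \eqref{eqshift} we have $\gamma=y-A^ny'$, where $y'$ also has order $q$. So $q\gamma\equiv qy$ modulo $A^n\bz^d$. As $n$ is arbitrary, $qy\in\Gamma$. Thus $\Gamma\neq\{0\}$, and by hypothesis $\Gamma$ has finite index in $\bz^d$. Since $\overline L_n$ contains the image of $\Gamma$, we get $N^n\geq|\det R|^n/[\bz^d:\Gamma]$ for all $n$. This contradicts $N<|\det R|$.
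\end{proof}

\section{Beyond the first iterate}

For $d=1$ the extreme cycles give a spectrum satisfying \eqref{eqself} with $n=1$. In \cite[Example 4.7]{DJ12} the extreme cycles fail, but that leaves open whether other cycles could always be added while keeping $n=1$. We show that they cannot.

\begin{example}\label{ex}
Let $q$ be a positive integer prime to $6$, and let
\begin{gather*}
R=\begin{bmatrix}2&0\\0&6\end{bmatrix},\qquad B=\{(i,\,i+qj):i\in\{0,1\},\ j\in\{0,1,2\}\},\\
L=\{(0,0),\,(1,0),\,(0,2),\,(1,2),\,(0,4),\,(1,-2)\}.
\end{gather*}
Then
\[
\chi_B(x,y)=\frac{1+e^{2\pi i(x+y)}}2\cdot\frac{1+e^{2\pi iqy}+e^{4\pi iqy}}3,
\]
which vanishes exactly when
\begin{equation}\label{eqzero}
x+y\in\tfrac12+\bz\qquad\mbox{or}\qquad qy\in\pm\tfrac13+\bz.
\end{equation}
Let $l\neq l'$ be in $L$. If their second coordinates are incongruent modulo $6$, then $A^{-1}(l-l')$ satisfies the second condition. Otherwise $l-l'$ is $\pm(1,0)$ or $\pm(1,-6)$, and $A^{-1}(l-l')$ satisfies the first. So $(R,B,L)$ is a Hadamard triple.
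\end{example}

\begin{lemma}\label{lemint}
In Example \ref{ex}, if a spectrum $\Lambda$ satisfies \eqref{eqself} for some $n$, then $\Lambda-\Lambda\subset\bz^2$.
\end{lemma}

\begin{proof}
Given $\lambda_0\in\Lambda$, choose $\lambda_j\in\Lambda$ with $\lambda_{j-1}\in A^n\lambda_j+L_n$ for $j\geq1$. This sequence is bounded, and a spectrum is uniformly discrete, so some term repeats. It follows that $\lambda_0\in\Per_{\{0\}}$. Hence, if $(x,y)\in\Lambda-\Lambda$, then $x$ and $y$ are rational, $x$ has odd denominator, and $y$ has denominator prime to $6$.

Let $s\geq2$, and put
\[
(x',y')=A^s(x,y)+(1,-6)=(2^sx+1,\,6^sy-6).
\]
In terms of the $2$-adic and $3$-adic valuations, $v_2(x')=0$ and $v_2(y')=v_3(y')=1$. Choose $i\geq0$ with $n\mid i+s$. Take two words of length $i+s$ that differ only in position $i+1$, where their letters are $(1,-2)$ and $(0,4)$. With \eqref{eqself}, they show that $A^i(x',y')$ is a non-zero element of $\Lambda-\Lambda$, and hence a zero of $\widehat\mu$. So $(2^{-k}x',6^{-k}y')$ satisfies \eqref{eqzero} for some $k\in\bz$.

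The second condition in \eqref{eqzero} would require $k=2$, by the $3$-adic valuation, and $k\leq1$, by the $2$-adic one. So the first condition holds. Since $v_2(2^{-k}x'+6^{-k}y')=-k$, we must have $k=1$, and then $2^{s-1}x+6^{s-1}y\in\bz$.

The cases $s=2,3$ give $2x+6y\in\bz$ and $4x+36y\in\bz$. So $24y\in\bz$, and therefore $y\in\bz$. Then $2x\in\bz$, and therefore $x\in\bz$.
\end{proof}

\begin{proposition}\label{prno}
In Example \ref{ex}, if $6^n-1$ divides $q$, then no spectrum of $\mu$ satisfies \eqref{eqself}.
\end{proposition}

\begin{proof}
Suppose $\Lambda$ is such a spectrum. By Lemma \ref{lemint}, the second coordinates of its points lie in one class modulo $\bz$. Since $A^n\Lambda\subset\Lambda$, this class is annihilated by $6^n-1$, so it lies in $\frac1q\bz$. Choose $\eta\in\{0,-\frac25\}$ outside this class. Then $\eta=6\eta+\ell$ with $\ell\in\{0,2\}$, and $\eta\in\frac1q\bz$ because $5\mid q$.

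Let $\lambda\in\Lambda$ have second coordinate $y_0$. By \eqref{eqself} there are $y_k\in\frac1q\bz$ and $\ell_k\in\{0,2,4,-2\}$ with $y_{k-1}=6y_k+\ell_k$ for all $k\geq1$. If all the $\ell_k$ were equal to $\ell$, the non-zero integer $q(y_0-\eta)$ would be divisible by every power of $6$. So there is a first $k$ with $\ell_k\neq\ell$. Then $\ell_k-\ell\equiv\pm2$ modulo $6$, and
\[
q\,6^{-k}(y_0-\eta)=q(y_k-\eta)+\frac{q(\ell_k-\ell)}6\in\pm\frac13+\bz.
\]
By \eqref{eqzero}, $\widehat\mu(\lambda-(0,\eta))=0$. Thus $e_{(0,\eta)}$ is orthogonal to $e_\lambda$ for every $\lambda\in\Lambda$, a contradiction.
\end{proof}

\begin{corollary}\label{corn}
Let $R$ and $L$ be as in Example \ref{ex}. For every $n_0$ there is a Hadamard triple $(R,B,L)$ whose measure has no spectrum satisfying \eqref{eqself} with $n\leq n_0$.
\end{corollary}

\begin{proof}
Take $q=\prod_{n=1}^{n_0}(6^n-1)$ in Proposition \ref{prno}.
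\end{proof}

\end{document}
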